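\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\title[Sharp dissipation rates for parallel shear flows]{Sharp dissipation rates for arbitrary parallel shear flows}
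\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35J10, 47B44, 76R50}
\keywords{Enhanced dissipation, Taylor dispersion, shear flows, resolvent estimates, capacity.}

\begin{document}

\begin{abstract}
We determine, up to universal constants, the rate at which a parallel shear flow dissipates a passive scalar. For any open cross section in any dimension, any locally bounded profile, and all values of the diffusivity $\nu$ and the wavenumber $k$, the pseudospectral abscissa lies between $\Lambda/3$ and $18\Lambda$, where $\Lambda$ is the infimum of the ground state energies of an explicit family of self-adjoint Schr\"odinger operators. On Lipschitz cross sections we also obtain a local condition that is necessary and sufficient for each algebraic rate. For a profile of class $C^m$, the rate $\nu^{m/(m+2)}|k|^{2/(m+2)}$ holds if and only if at every point some derivative of order between $1$ and $m$ is nonzero. This proves a conjecture of Coti Zelati and Gallay in a stronger form. Finally, we show that the spectral gap can exceed this rate by a power of $|k|/\nu$, even for a trigonometric polynomial.
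\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A solute carried along a pipe by a parallel flow is stretched by the shear, and the resulting gradients make molecular diffusion far more efficient than in a fluid at rest. The size of the effect depends on how the streamwise wavenumber $k$ compares with the diffusivity $\nu$. Long waves, with $|k| \ll \nu$, decay at a rate proportional to $k^2/\nu$. This is \emph{Taylor dispersion} \cite{Ta,Ar}, and it occurs for every nonconstant velocity profile. Shorter waves, with $\nu \ll |k|$, undergo \emph{enhanced dissipation} \cite{CKRZ}, at a rate that is sensitive to the local behavior of the profile.

For one-dimensional cross sections, smooth profiles with critical points of finite order are well understood \cite{BCZ,Wei,ABN,Vi,GLM}, and limits on the possible rates were obtained in \cite{CZD}. Wei \cite{Wei} also gave a sufficient condition that applies to rough profiles, see \cite{CCZW,GG,RR} for later developments. Less is known in higher dimensions. Coti Zelati and Gallay \cite{CZG} treated both regimes under a thinness assumption on the level sets, which they verified for Morse functions without boundary critical points. They conjectured an extension to critical points at which some higher differential is nondegenerate, and asked whether their assumption is necessary. Li and Zhang \cite{LZ} considered unbounded cross sections, for sums of one-dimensional profiles. Recently, Arnaiz, Bony and Michel \cite{ABM} obtained resolvent bounds and eigenvalue asymptotics when the profile is, near each critical point, asymptotic to a homogeneous function with no other critical point. For $d \ge 2$ these points must lie in the interior.

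The aim of this paper is to identify the rate with \emph{no structural assumption} on the profile. Let $\Omega$ be a nonempty open subset of $\RR^d$, or the torus $\TT^d = (\RR/2\pi\ZZ)^d$. Let $v : \Omega \to \RR$ be measurable and bounded on bounded subsets of $\Omega$. The density $f$ of the scalar solves
\[
  \partial_t f + v(y)\partial_x f = \nu\Delta f, \qquad (x,y) \in \RR\times\Omega .
\]
If its Fourier transform in $x$ is written as $\e^{-\nu k^2t}g(y,t)$, then
\begin{equation}\label{eq:H}
  \partial_t g + H_{\nu,k}\,g = 0, \qquad H_{\nu,k} = -\nu\Delta_y + ikv(y).
\end{equation}
We always take $\nu>0$ and $k \neq 0$. The boundary conditions are encoded in a space $\cV$, which is $H^1(\Omega)$ in the Neumann and periodic cases and $H^1_0(\Omega)$ in the Dirichlet case. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and for the associated operator norm.

Given $\alpha>0$, one would like to know whether there are constants $C_1,C_2>0$ such that, for all $\nu$, $k$ and $t \ge 0$,
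\begin{equation}\label{eq:decay}
  \|\e^{-tH_{\nu,k}}\| \le C_1\,\e^{-C_2\lambda^{(\alpha)}_{\nu,k}t},
  \qquad\text{where}\quad
  \lambda^{(\alpha)}_{\nu,k} =
  \begin{cases} \nu^{\frac{\alpha}{\alpha+2}}|k|^{\frac{2}{\alpha+2}} & \text{if } \nu \le |k|,\\ k^2/\nu & \text{if } |k| \le \nu. \end{cases}
\end{equation}
The result of \cite{CZG} for Morse functions is \eqref{eq:decay} with $\alpha = 1$ or $2$. Estimates of this type are governed by the pseudospectral abscissa \cite{GGN}
\[
  \Psi(\nu,k) = \inf\bigl\{\|(H_{\nu,k}-ik\lambda)g\|\,;\ \lambda\in\RR,\ g\in D(H_{\nu,k}),\ \|g\|=1\bigr\}.
\]
Indeed, \eqref{eq:decay} is equivalent to a bound $\Psi(\nu,k) \ge c\lambda^{(\alpha)}_{\nu,k}$ with $c>0$, see Proposition~\ref{prop:semi}.

Our first result expresses $\Psi$ in terms of self-adjoint operators with nonnegative potentials. We set
\begin{equation}\label{eq:Lambda}
  \Lambda(\nu,k) = \inf_{\lambda,\Gamma,\psi}\ \int_\Omega \Bigl\{\nu|\nabla\psi|^2 + \Bigl(\frac{k^2}{\nu}|\Gamma|^2 + |k|\,\bigl|v-\lambda-\dv\Gamma\bigr|\Bigr)\psi^2\Bigr\}\dd y,
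\end{equation}
where the infimum is over all $\lambda\in\RR$, all $\Gamma\in C^\infty_c(\Omega;\RR^d)$, and all real $\psi\in\cV$ with $\|\psi\|=1$.

\begin{theorem}\label{thm:1}
For every $d$, $\Omega$, $v$, $\nu$ and $k$, and for either boundary condition,
\begin{equation}\label{eq:main}
  \tfrac13\,\Lambda(\nu,k) \le \Psi(\nu,k) \le 18\,\Lambda(\nu,k).
\end{equation}
Consequently, for all $t \ge 0$,
\begin{equation}\label{eq:main2}
  1 - 18\,\Lambda(\nu,k)\,t \le \|\e^{-tH_{\nu,k}}\| \le \e^{\pi/2}\,\e^{-\Lambda(\nu,k)t/3}.
\end{equation}
\end{theorem}

Both physical mechanisms can be read off from \eqref{eq:Lambda}. A constant $\psi$ and a field with $\dv\Gamma \approx v-\lambda$ produce the Taylor--Aris formula for the effective diffusivity. The choice $\Gamma=0$ produces the ground state energy of $-\nu\Delta+|k||v-\lambda|$, which accounts for the usual rates of enhanced dissipation. The theorem says that the best combination of the two always gives the correct answer.

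Next we give a local criterion, for Neumann or periodic conditions. Write $\Omega_r(x) = \Omega\cap B(x,r)$. We call $\Omega$ \emph{regular} if there are constants $r_0,\kappa\in(0,1)$ and $A\ge2$ such that, for all $x\in\overline\Omega$ and $0<r\le r_0$:
\begin{itemize}
\item[(R1)] $\Omega_r(x)$ contains a ball of radius $\kappa r$;
\item[(R2)] $\|g-g_*\|_{L^2(\Omega_{2r}(x))} \le Ar\|\nabla g\|_{L^2(\Omega_{Ar}(x))}$ for all $g\in H^1(\Omega)$, where $g_*$ is the mean of $g$ on $\Omega_{2r}(x)$.
\end{itemize}
These properties are standard for bounded Lipschitz domains, the torus, half-spaces, strips, and $\RR^d$.

\begin{definition}\label{def:omega}
Fix $\gamma>0$. A measurable set $F\subset\Omega$ is \emph{negligible at scale $r$} if there is a real $h\in H^1(\Omega)$ such that $h\ge1$ a.e.\ on $F$ and $\|\nabla h\|^2 + r^{-2}\|h\|^2 \le \gamma r^{d-2}$. The \emph{effective oscillation} of $v$ at scale $r$ is
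\begin{equation}\label{eq:omega}
  \omega(r) = \inf_{x,\lambda,F}\ \sup_\phi\ \frac{1}{r^d}\int_\Omega (v-\lambda)\phi\dd y .
\end{equation}
The infimum is over $x\in\overline\Omega$, $\lambda\in\RR$, and sets $F$ that are negligible at scale $r$. The supremum is over real $\phi\in H^1(\Omega)$ such that
\begin{equation}\label{eq:adm}
  |\phi|\le1, \qquad \|\nabla\phi\|^2\le r^{d-2}, \qquad \phi=0 \ \text{ a.e.\ outside } \Omega_r(x)\setminus F.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:2}
Let $\Omega$ be regular and $\cV=H^1(\Omega)$. There exists $\gamma_0>0$, and for each $\gamma\in(0,\gamma_0]$ a constant $C$ depending only on $\Omega$ and $\gamma$, such that for all $v,\nu,k$ and all $r\in(0,r_0]$,
\begin{align}
  \Psi(\nu,k) &\ge \frac1C\min\Bigl\{\frac{\nu}{r^2},\ \frac{k^2r^2\omega(r)^2}{\nu}\Bigr\}, \label{eq:loc1}\\
  \Psi(\nu,k) &\le \frac{C\nu}{r^2} \qquad\text{if}\quad |k|r^2\omega(r)\le\nu. \label{eq:loc2}
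\end{align}
In particular, if $R = \sup\{r\le r_0\,;\,|k|r^2\omega(r)\le\nu\}$, then $\nu+\Psi(\nu,k)$ is comparable to $\nu/R^2$, with constants independent of $v,\nu,k$. Moreover, estimate \eqref{eq:decay} holds if and only if
\begin{equation}\label{eq:crit}
  \liminf_{r\to0}\, r^{-\alpha}\omega(r) > 0.
\end{equation}
\end{theorem}

Thus \eqref{eq:crit} is the necessary and sufficient substitute for the thinness assumption of \cite{CZG}. On the circle it reduces to Wei's sufficient condition, which is therefore also necessary (Example~\ref{ex:wei}). When $d\ge2$ the exceptional sets $F$ cannot be omitted from \eqref{eq:loc1} (Example~\ref{ex:cap}).

The criterion becomes explicit when the regularity of $v$ matches the exponent. Below, $v\in C^{n,\beta}$ or $v \in C^m$ means that $v$ is the restriction to $\Omega$ of a function of that class. The notation $a\asymp b$ means that $a/b$ is bounded above and below by positive constants.

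\begin{theorem}\label{thm:3}
Let $\Omega$ be a bounded Lipschitz domain or the torus, and let $\cV=H^1(\Omega)$.

\smallskip\noindent
{\rm (a)} Let $v\in C^{n,\beta}$ with $n\ge0$ and $0<\beta\le1$. Estimate \eqref{eq:decay} holds with $\alpha=n+\beta$ if and only if there is $c>0$ such that $\osc_B v\ge cr^\alpha$ for all balls $B\subset\Omega$ of sufficiently small radius $r$.

\smallskip\noindent
{\rm (b)} Let $v\in C^m$ with $m\ge1$. Estimate \eqref{eq:decay} holds with $\alpha=m$ if and only if
\begin{equation}\label{eq:type}
  \sum_{1\le|\sigma|\le m}|\partial^\sigma v(y)| > 0 \qquad\text{for all } y\in\overline\Omega.
\end{equation}
If $m$ is the smallest integer with this property, then $\Psi(\nu,k)\asymp\lambda^{(m)}_{\nu,k}$ for all $\nu$ and $k$.
\end{theorem}

Part (b) proves the conjecture stated after Theorem~1.2 in \cite{CZG}, with ``nondegenerate'' weakened to ``nonzero''. Critical points may be non-isolated and may lie on the boundary. Morse--Bott functions are covered, and so is every nonconstant function that is analytic near $\overline\Omega$. The lower bounds on $\Psi$ in Theorems~\ref{thm:2} and~\ref{thm:3} remain valid for Dirichlet conditions, by Corollary~\ref{cor:mono}.

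These rates are optimal among estimates whose prefactor is independent of $\nu$ and $k$. One might hope that they also describe the limit $t\to\infty$ for fixed $\nu$ and $k$. On a bounded cross section that limit is governed by the spectral gap
\[
  \Sigma(\nu,k) = \inf\{\Re z\,;\, z\in\operatorname{spec}(H_{\nu,k})\}.
\]
Our last result shows that this stronger form of optimality is false.

\begin{theorem}\label{thm:4}
Let $\Omega=\TT^2$ and $v(y)=\sin y_1\,(1-\cos y_2)$. There is $c>0$ such that, for $\nu\le|k|$,
\[
  \Psi(\nu,k)\asymp\nu^{3/5}|k|^{2/5}, \qquad \Sigma(\nu,k)\ge c\,\nu^{1/2}|k|^{1/2}.
\]
\end{theorem}

Several ideas used here come from earlier work. Splitting an approximate eigenfunction into modulus and phase is the Madelung transform, which Wei \cite{Wei} applied to this problem in dimension one. Variational principles involving a flux are classical for effective diffusivities \cite{FP}, and Maz'ya and Verbitsky \cite{MV} study indefinite potentials by writing them as divergences. The removal of sets of small capacity follows the criteria of Molchanov \cite{Mo} and Maz'ya and Shubin \cite{MS} for real potentials. The treatment of smooth profiles by polynomial approximation is in the spirit of the Fefferman--Phong estimates \cite{Fe}. Theorem~\ref{thm:4} uses a complex distortion \cite{Hu}, and a gap between $\Sigma$ and $\Psi$ was exhibited in \cite{GGN} for a perturbed harmonic oscillator.

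Theorem~\ref{thm:1} is proved in Section~\ref{sec2}. Section~\ref{sec3} contains the proofs of Theorems~\ref{thm:2} and~\ref{thm:3}, followed by examples. Theorem~\ref{thm:4} is proved in Section~\ref{sec4}, and Section~\ref{sec5} lists what remains open. Two functional-analytic lemmas are deferred to the Appendix.

\section{Resolvent estimates}\label{sec2}

We first make the definition of $H_{\nu,k}$ precise. We say that $g\in D(H_{\nu,k})$ and $H_{\nu,k}g=f$ if $g\in\cV$, $f\in L^2(\Omega)$, and
\begin{equation}\label{eq:weak}
  \int_\Omega\bigl(\nu\nabla g\cdot\nabla\phi + ikvg\phi\bigr)\dd y = \int_\Omega f\phi\dd y
  \qquad\text{for all $\phi\in\cV$ with bounded support.}
\end{equation}
By Lemma~\ref{lem:accretive}, this operator is m-accretive and
\begin{equation}\label{eq:real}
  \Re\langle H_{\nu,k}g,g\rangle = \nu\|\nabla g\|^2 .
\end{equation}

\begin{proposition}\label{prop:semi}
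Write $H=H_{\nu,k}$ and $\Psi=\Psi(\nu,k)$. For all $t\ge0$,
\begin{equation}\label{eq:semi}
  1-\Psi t \le \|\e^{-tH}\| \le \e^{\pi/2}\e^{-\Psi t}.
\end{equation}
If $\|\e^{-tH}\|\le C_1\e^{-\mu t}$ for all $t\ge0$, with $\mu>0$, then $\Psi\ge\mu/C_1$. If $\Psi>0$, then $H-ik\lambda$ is invertible for every $\lambda\in\RR$, and its inverse has norm at most $1/\Psi$.
\end{proposition}

\begin{proof}
The upper bound in \eqref{eq:semi} holds for every m-accretive operator in a Hilbert space, by \cite[Theorem~1.3]{Wei}. The lower bound follows from $\|\e^{-t(H-ik\lambda)}g-g\|\le t\|(H-ik\lambda)g\|$. The second assertion follows by writing the resolvent as the Laplace transform of the semigroup. The same representation, together with \eqref{eq:semi}, gives invertibility when $\Psi>0$. The norm bound is then the definition of $\Psi$.
\end{proof}

Both $\Psi$ and $\Lambda$ are even in $k$ and homogeneous of degree one in $(\nu,k)$. In all proofs we may therefore assume that $\nu=1$ and $k=K>0$, where $K$ stands for $|k|/\nu$. For $\lambda\in\RR$ we put
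\[
  W = K(v-\lambda), \qquad H_\lambda = -\Delta+iW,
\]
and
\[
  Q_W(\psi,\Gamma) = \int_\Omega\Bigl\{|\nabla\psi|^2+\bigl(|\Gamma|^2+|W-\dv\Gamma|\bigr)\psi^2\Bigr\}\dd y .
\]
After a rescaling of $\Gamma$, the number $\Lambda$ is the infimum of $Q_W(\psi,\Gamma)/\|\psi\|^2$ over $\lambda$, $\Gamma$ and $\psi$.

Let $\cV_+$ be the set of nonzero $\psi\in\cV$ that are nonnegative and bounded and have bounded support. Let $\chi_n$ be smooth functions with $0\le\chi_n\le1$, equal to $1$ for $|y|\le n$, vanishing for $|y|\ge2n$, and satisfying $|\nabla\chi_n|\le C/n$. On the torus we take $\chi_n=1$. For $\psi\in\cV$, the functions $\chi_n\min(|\psi|,n)$ are bounded by $|\psi|$ and converge to $|\psi|$ in $H^1(\Omega)$. Hence the infimum defining $\Lambda$ can be restricted to $\psi\in\cV_+$.

\subsection{The lower bound}

If an approximate eigenfunction has the form $g=\rho\,\e^{i\vartheta}$, the natural competitors in \eqref{eq:Lambda} are $\psi=\rho$ and $\Gamma=\nabla\vartheta$. We regularize this choice near the zeros of $g$.

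\begin{proposition}\label{prop:lower}
One has $\Lambda\le3\Psi$.
\end{proposition}

\begin{proof}
Let $\lambda\in\RR$ and $g\in D(H_\lambda)$ with $\|g\|=1$, and set $f=H_\lambda g$. By \eqref{eq:real}, $\|\nabla g\|^2\le\|f\|$. For $\eta>0$ define
\[
  \rho=|g|, \qquad \Gamma=\frac{\Im(\bar g\nabla g)}{\rho^2+\eta}\in L^2(\Omega;\RR^d).
\]
Since $\Re(\bar g\nabla g)=\rho\nabla\rho$, we have almost everywhere
\begin{equation}\label{eq:madelung}
  |\nabla\rho|^2+\rho^2|\Gamma|^2\le|\nabla g|^2, \qquad\text{hence}\qquad 2\rho|\Gamma||\nabla\rho|\le|\nabla g|^2.
\end{equation}

Let $\phi\in H^1(\Omega)$ be real and bounded, with bounded support. Then $\phi\bar g/(\rho^2+\eta)$ belongs to $\cV$, and
\[
  \nabla\frac{\phi\bar g}{\rho^2+\eta} = \frac{\bar g\nabla\phi+\phi\nabla\bar g}{\rho^2+\eta}-\frac{2\phi\bar g\rho\nabla\rho}{(\rho^2+\eta)^2}.
\]
We use this test function in the equation $H_\lambda g=f$ and take imaginary parts. The result is
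\begin{equation}\label{eq:div}
  \int_\Omega(\Gamma\cdot\nabla\phi+p\phi)\dd y=0, \qquad\text{where}\quad
  p=\frac{W\rho^2-2\rho\,\Gamma\cdot\nabla\rho-\Im(f\bar g)}{\rho^2+\eta}.
\end{equation}
The function $p$ is integrable on bounded subsets of $\Omega$, and
\[
  W-p=\frac{\eta W+2\rho\,\Gamma\cdot\nabla\rho+\Im(f\bar g)}{\rho^2+\eta}.
\]
Together with \eqref{eq:madelung}, this gives
\begin{equation}\label{eq:pointwise}
  \rho^2\bigl(|\Gamma|^2+|W-p|\bigr)\le2|\nabla g|^2-|\nabla\rho|^2+\rho|f|+\eta|W|.
\end{equation}

Now let $\psi_n=\chi_n\min(\rho,n)$. By \eqref{eq:div}, the pair $(\chi_{3n}\Gamma,\ \chi_{3n}p+\Gamma\cdot\nabla\chi_{3n})$ satisfies the hypothesis of Lemma~\ref{lem:density}. It is therefore a limit in $L^2\times L^1$ of pairs $(\Gamma_j,\dv\Gamma_j)$ with $\Gamma_j\in C^\infty_c(\Omega;\RR^d)$. It coincides with $(\Gamma,p)$ on the support of $\psi_n$, and $\psi_n$ is bounded. We can thus let $j\to\infty$ in the inequality $\Lambda\|\psi_n\|^2\le Q_W(\psi_n,\Gamma_j)$. Using $\psi_n\le\rho$ and \eqref{eq:pointwise}, we find
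\[
  \Lambda\|\psi_n\|^2\le\|\nabla\psi_n\|^2-\|\nabla\rho\|^2+2\|\nabla g\|^2+\|f\|+\eta\int_{\{\chi_n>0\}}|W|\dd y.
\]
Letting $\eta\to0$ and then $n\to\infty$, we obtain $\Lambda\le2\|\nabla g\|^2+\|f\|\le3\|f\|$. It remains to take the infimum over $\lambda$ and $g$.
\end{proof}

\subsection{The upper bound}

Given $\psi$, we solve $H_\lambda g=c\psi$ and test this equation against a nonlinear function of $\psi$ and $|g|$. The function is chosen so that the potential $W$ is paired with a quantity bounded by $\psi^2$.

\begin{lemma}\label{lem:test}
Assume that $\Psi>0$. Let $\lambda\in\RR$, $\psi\in\cV_+$ and $\varepsilon>0$. There exist $g\in\cV$ and a real $\zeta\in\cV$ such that
\begin{equation}\label{eq:test1}
  \|\nabla g\|^2\le\frac{\Psi}{36}\|\psi\|^2, \qquad |\zeta|\le\psi^2, \qquad |\nabla\zeta|\le\psi\bigl(|\nabla g|+2|\nabla\psi|\bigr),
\end{equation}
and
\begin{equation}\label{eq:test2}
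  \frac{\Psi}{9}\|\psi\|^2\le\|\nabla g\|\,\|\nabla\psi\|+\int_\Omega W\zeta\dd y+\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
Let $g=\frac{\Psi}{6}H_\lambda^{-1}\psi$. Then $\|g\|\le\frac16\|\psi\|$, and the first bound in \eqref{eq:test1} follows from \eqref{eq:real}. For $\eta>0$ set
\[
  s=\frac{\psi}{\psi+|g|+\eta}\in[0,1], \qquad \phi=s\psi, \qquad \zeta=-\phi\Im g.
\]
By the chain rule, $\phi\in\cV$ and
\[
  \nabla\phi=s(2-s)\nabla\psi-s^2\nabla|g|, \qquad\text{so that}\qquad |\nabla\phi|\le|\nabla\psi|+|\nabla g|.
\]
Since $s|g|\le(1-s)\psi$, we have $|\zeta|\le\psi^2$ and
\begin{align*}
  |\nabla\zeta|&\le\phi|\nabla g|+|g||\nabla\phi|
  \le\psi\Bigl(s|\nabla g|+(1-s)(2-s)|\nabla\psi|+s(1-s)|\nabla g|\Bigr)\\
  &\le\psi\bigl(|\nabla g|+2|\nabla\psi|\bigr).
\end{align*}
This proves \eqref{eq:test1}. Testing the equation for $g$ against $\phi$ and taking real parts, we get
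\[
  \frac{\Psi}{6}\int_\Omega\psi\phi\dd y=\Re\int_\Omega\nabla g\cdot\nabla\phi\dd y+\int_\Omega W\zeta\dd y
  \le\|\nabla g\|\,\|\nabla\psi\|+\frac{\Psi}{36}\|\psi\|^2+\int_\Omega W\zeta\dd y.
\]
On the other hand $\psi\phi\ge\psi^2-\psi(|g|+\eta)$, so that $\int\psi\phi\ge\frac56\|\psi\|^2-\eta\int\psi$. For $\eta$ small enough, \eqref{eq:test2} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Propositions~\ref{prop:semi} and~\ref{prop:lower}, it remains to show that $\Psi\le18\Lambda$, and we may assume $\Psi>0$. Take $\lambda\in\RR$, $\Gamma\in C^\infty_c(\Omega;\RR^d)$, and $\psi\in\cV_+$ with $\|\psi\|=1$. Write
\[
  a=\|\nabla\psi\|, \qquad b=\|\psi\Gamma\|, \qquad c=\int_\Omega|W-\dv\Gamma|\,\psi^2\dd y,
\]
so that $Q_W(\psi,\Gamma)=a^2+b^2+c$. With $g$ and $\zeta$ as in Lemma~\ref{lem:test},
\[
  \int_\Omega W\zeta\dd y=\int_\Omega(W-\dv\Gamma)\zeta\dd y-\int_\Omega\Gamma\cdot\nabla\zeta\dd y\le c+b\bigl(\|\nabla g\|+2a\bigr).
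\]
Therefore
\begin{align*}
  \frac{\Psi}{9}&\le(a+b)\|\nabla g\|+2ab+c+\varepsilon
  \le\|\nabla g\|^2+\frac{(a+b)^2}{4}+2ab+c+\varepsilon\\
  &\le\frac{\Psi}{36}+\frac32(a^2+b^2)+c+\varepsilon.
\end{align*}
As $\varepsilon$ is arbitrary, $\Psi/12\le\frac32Q_W(\psi,\Gamma)$, which is the desired bound.
\end{proof}

\subsection{First consequences}

The following comparison properties are not apparent from the definition of $\Psi$, but they are immediate for $\Lambda$.

\begin{corollary}\label{cor:mono}
{\rm (a)} If $0<|k|\le|k'|$, then
\[
  \frac{1}{54}\,\frac{k^2}{k'^2}\,\Psi(\nu,k')\le\Psi(\nu,k)\le54\,\Psi(\nu,k').
\]
{\rm (b)} The value of $\Psi$ for Dirichlet conditions is at least $1/54$ times its value for Neumann conditions.

\smallskip\noindent
{\rm (c)} Let $\Omega$ be a bounded Lipschitz domain or the torus, and $\cV=H^1(\Omega)$. Let $\bar v$ be the mean of $v$, and let $\vartheta$ solve $\Delta\vartheta=v-\bar v$ with Neumann or periodic conditions. Then, for all $\nu$ and $k$,
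\[
  \Psi(\nu,k)\le18\,\frac{k^2}{\nu}\,\frac{\|\nabla\vartheta\|^2}{|\Omega|}.
\]
\end{corollary}

\begin{proof}
The integral in \eqref{eq:Lambda} is nondecreasing in $|k|$, and its quotient by $k^2$ is nonincreasing. This gives (a). Part (b) follows from $H^1_0\subset H^1$. For (c), take $\psi$ constant and $\lambda=\bar v$, and approximate $\Gamma=\nabla\vartheta$ using Lemma~\ref{lem:density}.
\end{proof}

\section{Local estimates}\label{sec3}

Throughout this section $\Omega$ is regular and $\cV=H^1(\Omega)$. If $F$ is negligible at scale $r$, we may truncate the function $h$ in Definition~\ref{def:omega} so that
\begin{equation}\label{eq:h}
  0\le h\le1, \qquad h=1 \text{ a.e.\ on } F, \qquad \|\nabla h\|^2\le\gamma r^{d-2}, \qquad \|h\|^2\le\gamma r^d.
\end{equation}
Taking $F=\emptyset$ in \eqref{eq:omega}, we also see that
\begin{equation}\label{eq:omegaosc}
  \omega(r)\le C_d\,\inf_{x\in\overline\Omega}\ \osc_{\Omega_r(x)}v .
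\end{equation}
In particular $r^2\omega(r)\to0$ as $r\to0$, so the radius $R$ in Theorem~\ref{thm:2} is well defined.

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
We take $\nu=1$ and $k=K>0$. The constants $c,C$ depend only on $\Omega$ and $\gamma$.

\medskip\noindent
{\bf 1.} \emph{Proof of \eqref{eq:loc1}.} Let $\varepsilon\in(0,1)$ be a small constant, to be chosen in terms of $\Omega$ and $\gamma$. We may assume that $\Psi<\varepsilon r^{-2}$. Fix $\mu$ with $\Psi<\mu<\varepsilon r^{-2}$, and choose $\lambda$ and $g$ such that $\|g\|=1$ and $f=H_\lambda g$ satisfies $\|f\|\le\mu$. By \eqref{eq:real}, the density
\[
  e=|\nabla g|^2+\mu^{-1}|f|^2
\]
has integral at most $2\mu$.

Let $(x_j)$ be a maximal $r$-separated family in $\overline\Omega$. The sets $\Omega_{2r}(x_j)$ cover $\Omega$, and each point belongs to at most $N=N(d,A)$ of the balls $B(x_j,Ar)$. Summing over $j$, we see that there is a point $x=x_j$ such that $g$ does not vanish identically on $\Omega_{2r}(x)$ and
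\begin{equation}\label{eq:cell}
  \int_{\Omega_{Ar}(x)}e\dd y\le2N\mu\int_{\Omega_{2r}(x)}|g|^2\dd y.
\end{equation}
If $8NA^2\varepsilon\le1$, then (R2) gives $\|g-g_*\|_{L^2(\Omega_{2r}(x))}\le\frac12\|g\|_{L^2(\Omega_{2r}(x))}$. Hence $\|g\|^2_{L^2(\Omega_{2r}(x))}\le4|g_*|^2|\Omega_{2r}(x)|$, and in particular $g_*\neq0$. Dividing $g$ and $f$ by $g_*$, we may assume that $g_*=1$. Then \eqref{eq:cell} and (R2) yield
\begin{equation}\label{eq:cell2}
  \int_{\Omega_{Ar}(x)}|\nabla g|^2\le C\mu r^d, \qquad
  \int_{\Omega_{Ar}(x)}|f|^2\le C\mu^2r^d, \qquad
  \int_{\Omega_{2r}(x)}|g-1|^2\le C\mu r^{d+2}.
\end{equation}

Define $F=\{y\in\Omega_r(x)\,;\,|g(y)-1|>1/2\}$ and $E=\Omega_r(x)\setminus F$. Let $\chi$ be a cut-off equal to $1$ on $B(x,r)$ and to $0$ outside $B(x,2r)$, with $0\le\chi\le1$ and $|\nabla\chi|\le1/r$. The function $h=2\chi|g-1|$ is at least $1$ on $F$, and \eqref{eq:cell2} gives
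\[
  \|\nabla h\|^2+r^{-2}\|h\|^2\le C\mu r^d\le C\varepsilon r^{d-2}.
\]
Thus $F$ is negligible if $\varepsilon$ is small enough.

Let $\phi$ satisfy \eqref{eq:adm}. Denote by $\tilde g$ the composition of $g$ with the nearest-point projection of $\CC$ onto the disk $\{|z-1|\le1/2\}$. Then $\phi/\tilde g\in H^1(\Omega)$. Moreover $\tilde g=g$ and $\nabla\tilde g=\nabla g$ a.e.\ on $E$, while $\phi$ and $\nabla\phi$ vanish a.e.\ outside $E$. Testing $H_\lambda g=f$ against $\phi/\tilde g$, we obtain
\[
  i\int_\Omega W\phi\dd y=\int_E\Bigl(\frac{f\phi}{g}-\frac{\nabla g\cdot\nabla\phi}{g}+\phi\,\frac{\nabla g\cdot\nabla g}{g^2}\Bigr)\dd y.
\]
Since $|g|\ge1/2$ on $E$, it follows from \eqref{eq:adm} and \eqref{eq:cell2} that
\[
  \Bigl|\int_\Omega W\phi\dd y\Bigr|\le C\bigl(\mu r^d+\mu^{1/2}r^{d-1}\bigr)\le C\mu^{1/2}r^{d-1}.
\]
Hence $Kr\omega(r)\le C\mu^{1/2}$. Letting $\mu$ decrease to $\Psi$ proves \eqref{eq:loc1}.

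\medskip\noindent
{\bf 2.} \emph{Proof of \eqref{eq:loc2}.} Assume that $Kr^2\omega(r)\le1$ and $\Psi>0$. There are $x$, $\lambda$ and a negligible set $F$ such that $\int W\phi\le2r^{d-2}$ for all $\phi$ satisfying \eqref{eq:adm}. Let $h$ be as in \eqref{eq:h}. Let $\chi$ now be equal to $1$ on $B(x,r/2)$ and to $0$ outside $B(x,r)$, with $0\le\chi\le1$ and $|\nabla\chi|\le2/r$. Set $\psi=\chi(1-h)$. By (R1), if $\gamma_0$ is small enough,
\[
  0\le\psi\le1, \qquad cr^d\le\|\psi\|^2\le Cr^d, \qquad \|\nabla\psi\|^2\le Cr^{d-2}.
\]
Apply Lemma~\ref{lem:test} with $\varepsilon=r^{d-2}$. The function $\zeta$ vanishes outside $\Omega_r(x)\setminus F$ and $|\zeta|\le1$, so $\zeta/(1+r^{1-d/2}\|\nabla\zeta\|)$ satisfies \eqref{eq:adm}. Therefore
\[
  \int_\Omega W\zeta\dd y\le2r^{d-2}+2r^{d/2-1}\bigl(\|\nabla g\|+2\|\nabla\psi\|\bigr).
\]
Since $\|\nabla g\|\le C\Psi^{1/2}r^{d/2}$, inequality \eqref{eq:test2} becomes $\Psi r^2\le C(1+\Psi^{1/2}r)$. This implies $\Psi r^2\le C$.

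\medskip\noindent
{\bf 3.} \emph{The radius $R$.} By \eqref{eq:loc2}, and since $R\le1$, we have $1+\Psi\le CR^{-2}$. If $R=r_0$, the converse bound is trivial. If $R<r_0$, then $r=\min(2R,r_0)$ satisfies $Kr^2\omega(r)>1$, and \eqref{eq:loc1} gives $\Psi\ge cR^{-2}$.

\medskip\noindent
{\bf 4.} \emph{Algebraic rates.} In this step the constants may also depend on $v$ and $\alpha$. Assume \eqref{eq:crit}. For $K$ larger than some $K_0\ge1$, we apply \eqref{eq:loc1} with $r=K^{-1/(\alpha+2)}$ and find $\Psi\ge cK^{2/(\alpha+2)}$. By Corollary~\ref{cor:mono}(a), it follows that $\Psi\ge cK^2$ for $K\le K_0$. Thus $\Psi\ge c\lambda^{(\alpha)}_{1,K}$ for all $K$, and \eqref{eq:decay} holds.

Conversely, \eqref{eq:decay} implies that $\Psi\ge cK^{2/(\alpha+2)}$ for $K\ge1$. Given $r\le r_0$, take $K=Lr^{-\alpha-2}$, where $L\ge1$ is so large that $cL^{2/(\alpha+2)}$ exceeds the constant in \eqref{eq:loc2}. The conclusion of \eqref{eq:loc2} then fails. Hence $Kr^2\omega(r)>1$, that is, $\omega(r)>r^\alpha/L$.
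\end{proof}

\subsection{The case of H\"older and smooth profiles}

Since Theorem~\ref{thm:2} holds for every small $\gamma$, we are free to adapt $\gamma$ to the profile. The next lemma is then enough to bound $\omega$ from below.

\begin{lemma}\label{lem:balls}
For each $\theta\in(0,1)$ there are $\gamma_1,c>0$, depending only on $d$ and $\theta$, with the following property. Let $r\le r_0$ and $M>0$. Suppose that every set $\Omega_r(x)$, $x\in\overline\Omega$, contains two balls $B_+,B_-$ of radius $\theta r$ such that $\inf_{B_+}v-\sup_{B_-}v\ge M$. If $\gamma\le\gamma_1$, then $\omega(r)\ge cM$.
\end{lemma}

\begin{proof}
Fix $x$, $\lambda$ and a negligible set $F$, and let $h$ be as in \eqref{eq:h}. On one of the two balls, $v-\lambda$ has constant sign and modulus at least $M/2$. Let $\chi$ vanish outside that ball and equal $1$ on the concentric ball $B'$ of half the radius, with $0\le\chi\le1$ and $|\nabla\chi|\le2/(\theta r)$. If $\gamma_1$ is small,
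\[
  \int_\Omega\chi(1-h)\dd y\ge|B'|-|B'|^{1/2}\|h\|\ge\tfrac12|B'|,
  \qquad \|\nabla(\chi(1-h))\|^2\le Cr^{d-2}.
\]
It suffices to take $\phi=\pm c\chi(1-h)$ in \eqref{eq:omega}, with $c$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
(a) The oscillation condition is necessary by \eqref{eq:crit} and \eqref{eq:omegaosc}. Suppose that it holds. Let $r$ be small and $x\in\overline\Omega$. By (R1), $\Omega_r(x)$ contains a ball $B(z,\rho)$ with $\rho=\kappa r$. Set
\[
  M=\osc_{B(z,\rho/2)}v\ge c\rho^\alpha, \qquad u(y)=\frac{v(z+\rho y)-v(z)}{M}, \quad |y|<1.
\]
On $B(0,1/2)$ the function $u$ has oscillation $1$ and satisfies $|u|\le1$. The $\beta$-H\"older seminorm of $D^nu$ is at most $C\rho^\alpha/M\le C$. The Taylor polynomial of degree $n$ of $u$ at the origin is therefore bounded on $B(0,1/2)$, and so are its coefficients. It follows that $u$ is bounded in $C^{n,\beta}(B(0,1))$, uniformly in $x$ and $r$.

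Hence there is $\theta_0\in(0,1/2)$, independent of $x$ and $r$, such that $|u(y)-u(y')|\le1/4$ whenever $|y-y'|\le\theta_0$. Consider the balls of radius $\theta_0$ centered at a maximum point and at a minimum point of $u$ in $\overline{B(0,1/2)}$. The values of $u$ on these two balls are separated by at least $1/2$. Lemma~\ref{lem:balls} with $\theta=\kappa\theta_0$ gives $\omega(r)\ge cr^\alpha$, and Theorem~\ref{thm:2} applies.

\medskip
(b) Assume \eqref{eq:type}. By compactness, the sum in \eqref{eq:type} is bounded below on $\overline\Omega$. Uniformly for $B(z,r)\subset\Omega$ and $|y|<1$, we have
\[
  v(z+ry)-v(z)=P(y)+o(r^m), \qquad P(y)=\sum_{1\le|\sigma|\le m}\frac{r^{|\sigma|}\partial^\sigma v(z)}{\sigma!}\,y^\sigma .
\]
The oscillation on the unit ball is a norm on the space of polynomials of degree at most $m$ that vanish at the origin. As this space is finite-dimensional, $\osc_{B(0,1)}P\ge cr^m$. Part (a), with $n=m-1$ and $\beta=1$, now gives \eqref{eq:decay}. If instead \eqref{eq:type} fails at some $\bar y\in\overline\Omega$, then $\osc_{\Omega_r(\bar y)}v=o(r^m)$, and \eqref{eq:crit} fails by \eqref{eq:omegaosc}.

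Finally, let $m$ be minimal. There is a point of $\overline\Omega$ where all derivatives of orders $1$ to $m-1$ vanish (any point if $m=1$), so $\omega(r)\le Cr^m$. For $K\ge1$ and a small fixed $\varepsilon>0$, the radius $r=\varepsilon K^{-1/(m+2)}$ satisfies $Kr^2\omega(r)\le1$. Then \eqref{eq:loc2} gives $\Psi\le CK^{2/(m+2)}$. For $K\le1$, the bound $\Psi\le CK^2$ is Corollary~\ref{cor:mono}(c).
\end{proof}

\subsection{Additional examples}

\begin{example}[The circle]\label{ex:wei}
Let $\Omega=\TT$. Since $\|h\|_{L^\infty}^2\le Cr(\|h'\|^2+r^{-2}\|h\|^2)$, only null sets are negligible when $\gamma$ is small. The constraint $|\phi|\le1$ in \eqref{eq:adm} follows from the other two. If $U$ is a primitive of $v$, an integration by parts therefore shows that
\[
  r^3\omega(r)^2=\inf_{x,c_1,c_2\in\RR}\int_{x-r}^{x+r}|U(y)-c_1-c_2y|^2\dd y.
\]
The right-hand side is the quantity $\omega_1(r,v)$ of \cite{Wei}. Thus \eqref{eq:crit} is the hypothesis of \cite[Theorem~5.1]{Wei}, and Theorem~\ref{thm:2} supplies the converse of that result.
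\end{example}

\begin{example}[The role of negligible sets]\label{ex:cap}
Let $\Omega=\TT^d$ with $d\ge2$, and fix $r\le r_0$. Choose a finite set that meets every ball of radius $r/2$, and let $v$ be the indicator function of its $\delta$-neighborhood, with $\delta$ small. If only $F=\emptyset$ were allowed in \eqref{eq:omega}, we would have $\omega(r)>0$. Then \eqref{eq:loc1} would give $\Psi\ge c\nu/r^2$ for large $|k|$, with $c$ independent of $\delta$. This is false. Indeed, taking $\lambda=0$ and $\Gamma=0$ in Theorem~\ref{thm:1}, we get
\[
  \sup_k\Psi(\nu,k)\le18\nu\,\|\nabla\psi\|^2/\|\psi\|^2
\]
for any $\psi$ that vanishes on the support of $v$. Since points have zero capacity, the right-hand side can be made to tend to zero as $\delta\to0$.
\end{example}

\begin{example}[A flat critical point]
Let $\Omega=B(0,1)$ and $v(y)=\exp(-|y|^{-a})$, with $a>0$. The case $a=1$ is mentioned in \cite{CZG} as lying outside the scope of the thinness assumption. We claim that
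\[
  \Psi(\nu,k)\asymp\nu\bigl(\log(|k|/\nu)\bigr)^{2/a} \qquad\text{as } |k|/\nu\to\infty.
\]
By \eqref{eq:omegaosc}, $\omega(r)\le C\exp(-r^{-a})$. Conversely, let $B(z,\rho)\subset\Omega$ and write $z=|z|\xi$ with $|\xi|=1$. On the balls of radius $\rho/8$ centered at $z+\frac14\rho\xi$ and $z+\frac34\rho\xi$, the values of $v$ are separated by at least $\frac{a\rho}{4}\exp(-(3\rho/8)^{-a})$. By (R1) and Lemma~\ref{lem:balls}, $\omega(r)\ge c\exp(-Cr^{-a})$. Hence $R\asymp(\log K)^{-1/a}$ for large $K$, and the claim follows from Theorem~\ref{thm:2}.
\end{example}

\begin{example}[Polynomial flows]
Let $\Omega=\RR^d$ and let $v$ be a polynomial of degree $n\ge1$. On polynomials of degree at most $n$, the oscillation on a ball controls the Lipschitz constant on the doubled ball. Lemma~\ref{lem:balls} and \eqref{eq:omegaosc} therefore give, for small $\gamma$,
\[
  \omega(r)\asymp\inf_{x\in\RR^d}\sum_{1\le|\sigma|\le n}r^{|\sigma|}|\partial^\sigma v(x)|.
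\]
In particular, \eqref{eq:decay} holds with $\alpha=n$.
\end{example}

\section{A comment on optimality}\label{sec4}

Near the origin, the profile in Theorem~\ref{thm:4} behaves like $\frac12y_1y_2^2$. This point determines $\Psi$. However, the factor $y_2^2$ has a sign, so that an imaginary shift of $y_1$ turns part of the transport term into damping. A global version of this shift shows that there is no eigenvalue with real part of order $\Psi$.

\begin{proof}[Proof of Theorem~\ref{thm:4}]
If $\sin y_1\neq0$, then $\partial_2v$ and $\partial_2^2v$ do not both vanish. If $\sin y_1=0$ and $\cos y_2\neq1$, then $\partial_1v\neq0$. At the two remaining points, all derivatives of orders $1$ and $2$ vanish and $\partial_1\partial_2^2v\neq0$. So the smallest integer in \eqref{eq:type} is $m=3$, and Theorem~\ref{thm:3} gives the estimate of $\Psi$.

Let $\nu=1$ and $k=K\ge1$. The spectrum consists of eigenvalues. Let $g\neq0$ satisfy $-\Delta g+iKvg=zg$. Since $\|(H_{1,K}-i\Im z)g\|=\Re z\,\|g\|$, we have $\Re z\ge\Psi\ge c$. It therefore suffices to prove that $\Re z\ge c\sqrt K-1$.

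\medskip\noindent
{\bf 1.} \emph{Analytic continuation.} The Fourier coefficients of $v$ are supported in $\{|n|_\infty\le1\}$. If $M_j=\sup_{|n|_\infty\ge j}|\hat g(n)|$, the equation gives $M_j\le CKj^{-2}M_{j-1}$ for all large $j$. Hence $M_j$ decays faster than any exponential. So $g$ extends to a periodic entire function on $\CC^2$, which solves the same equation.

\medskip\noindent
{\bf 2.} \emph{The distortion.} Let $X(y)=(\cos y_1,\ \sin y_1\sin y_2)$ and $Z_\tau(y)=y-i\tau X(y)$ for $0\le\tau\le1$. With $s=|\sin(y_2/2)|$, we have
\begin{equation}\label{eq:p}
  p:=X\cdot\nabla v=2s^2X_1^2+X_2^2\ge\tfrac12\sin^2y_2,
\end{equation}
because $2s^2\ge\frac12\sin^2y_2$. Writing $Z_\tau=(Z_1,Z_2)$, we compute
\[
  D^2v(Z_\tau)[X,X]=-\sin Z_1(1-\cos Z_2)X_1^2+2\cos Z_1\sin Z_2\,X_1X_2+\sin Z_1\cos Z_2\,X_2^2.
\]
For $|y_2|\le\pi$ we have $|Z_2|\le2|y_2|\le2\pi s$, so that $|\sin Z_2|\le Cs$ and $|1-\cos Z_2|\le Cs^2$. Thus $|D^2v(Z_\tau)[X,X]|\le Cp$. Taylor's formula in $\tau$ and \eqref{eq:p} give, for small $\tau$,
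\begin{equation}\label{eq:damping}
  \Re\bigl(iv(Z_\tau(y))\bigr)\ge\tau p-C\tau^2p\ge\frac{\tau}{4}\sin^2y_2.
\end{equation}

\medskip\noindent
{\bf 3.} \emph{The distorted equation.} For small $\tau$ the matrix $J=I-i\tau DX$ is invertible. Let $u=g\circ Z_\tau$, a smooth function on $\TT^2$, and let $L_j=\sum_l(J^{-1})_{lj}\partial_l$. By the chain rule, $L_ju=(\partial_jg)\circ Z_\tau$. If $u$ vanished identically, so would all derivatives of $g$ on $Z_\tau(\RR^2)$, and $g$ would be zero. So $u\neq0$, and
\[
  -(L_1^2+L_2^2)u+iK(v\circ Z_\tau)u=zu.
\]
The operator $L_1^2+L_2^2$ has the form $\dv(\mathcal A\nabla\,\cdot\,)+\mathcal B\cdot\nabla$, with $\mathcal A=I+O(\tau)$ and $\mathcal B=O(\tau)$ uniformly on $\TT^2$. We fix $\tau>0$ small enough, independently of $K$. Taking the scalar product with $u$ and using \eqref{eq:damping}, we find
\begin{equation}\label{eq:distorted}
  (\Re z+1)\|u\|^2\ge\frac12\|\nabla u\|^2+\frac{K\tau}{4}\|u\sin y_2\|^2.
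\end{equation}
Finally, expanding $\|\partial_2u+\sqrt K\,u\sin y_2\cos y_2\|^2\ge0$ and integrating by parts, we get
\[
  \|\partial_2u\|^2+K\|u\sin y_2\|^2\ge\sqrt K\int_{\TT^2}(1-2\sin^2y_2)|u|^2\dd y.
\]
As $K\ge1$, this implies $\|\nabla u\|^2+3K\|u\sin y_2\|^2\ge\sqrt K\|u\|^2$. By \eqref{eq:distorted}, $\Re z+1\ge c\sqrt K$.
\end{proof}

\section{Conclusions}\label{sec5}

By \eqref{eq:main2}, the time after which every solution of \eqref{eq:H} has lost half of its norm is comparable to $1/\Lambda(\nu,k)$, with absolute constants. This holds for every cross section, every locally bounded profile and all values of the parameters. Theorems~\ref{thm:2} and~\ref{thm:3} translate this into conditions on the local oscillation of $v$, and they require no normal form near critical points.

Two questions are not settled here. First, we have not tried to optimize the constants $1/3$ and $18$, and we do not compute the limit of $\Psi/\lambda^{(m)}_{\nu,k}$ for profiles of finite type. Second, we do not determine the spectral gap. One always has $\Sigma\ge\Psi$, and Theorem~\ref{thm:4} shows that the reverse inequality can fail by a power of $|k|/\nu$. For the critical points considered in \cite{ABM}, that paper describes the leftmost eigenvalues in terms of model operators, which is finer information than our method gives. It is asked there whether these models always have nonempty spectrum. Our example does not answer that question, because the critical points of $y_1y_2^2$ are not isolated.

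\appendix

\section{Functional-analytic lemmas}

\begin{lemma}\label{lem:accretive}
The operator $H_{\nu,k}$ defined by \eqref{eq:weak} is m-accretive and satisfies \eqref{eq:real}.
\end{lemma}

\begin{proof}
Take $\phi=\chi_n\bar g$ in \eqref{eq:weak}. The term containing $v$ is purely imaginary. Taking real parts and letting $n\to\infty$ gives \eqref{eq:real}, so the operator is accretive. Given $f\in L^2(\Omega)$, the Lax--Milgram theorem provides a weak solution $g_n\in\cV$ of $(-\nu\Delta+ik\chi_nv+1)g_n=f$, with $\nu\|\nabla g_n\|^2+\|g_n\|^2\le\|f\|^2$. Any weak limit point $g$ in $\cV$ satisfies $(H_{\nu,k}+1)g=f$. Hence $H_{\nu,k}+1$ is onto.
\end{proof}

\begin{lemma}\label{lem:density}
Let $\Gamma\in L^2(\Omega;\RR^d)$ and $p\in L^1(\Omega;\RR)$. Assume that $\int_\Omega(\Gamma\cdot\nabla\phi+p\phi)\dd y=0$ for all real $\phi\in L^\infty(\Omega)$ with $\nabla\phi\in L^2(\Omega)$. Then there are $\Gamma_j\in C^\infty_c(\Omega;\RR^d)$ such that $\Gamma_j\to\Gamma$ in $L^2$ and $\dv\Gamma_j\to p$ in $L^1$.
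\end{lemma}

\begin{proof}
A continuous linear form on $L^2\times L^1$ is given by a pair $(\xi,\phi)\in L^2\times L^\infty$. If it vanishes on $(\Gamma',\dv\Gamma')$ for every $\Gamma'\in C^\infty_c(\Omega;\RR^d)$, then $\nabla\phi=\xi$ in the sense of distributions. By assumption, it then vanishes on $(\Gamma,p)$ as well. The conclusion follows from the Hahn--Banach theorem.
\end{proof}

\end{document}
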